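\documentclass[12pt]{amsart}
\usepackage{amsfonts,amsmath,amsthm,amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}{Definition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\G}{\mathcal{G}}

\begin{document}

\title[Compressed Membership Problem]{Compressed Membership Problem in groups acting freely on $\Z^n$-trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We solve the Uniform Membership Problem and the Power Problem in polynomial time in every finitely generated $\Z^n$-free group, even when all input elements are given by straight-line programs. For fixed $n$ the group may be a part of the input, given by an HNN-chain. The algorithm also applies to each finitely generated $\R^n$-free group and each finitely presented $\Lambda$-free group. If the group is non-abelian, the membership problem is P-complete.
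\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This paper concerns the running time of algorithms for subgroups of groups acting freely on $\Z^n$-trees. Our aim is a folding procedure that takes polynomial time even on exponentially compressed input.

\subsection{The Membership Problems and their complexity}

Let $G$ be a finitely generated group. Given $g,h_1,\ldots,h_k\in G$, put $K=\langle h_1,\ldots,h_k\rangle$. The \emph{Uniform Membership Problem} asks whether $g\in K$. The \emph{Power Problem} asks whether $g^l\in K$ for some $l\neq0$. In the \emph{fully compressed} versions, each of $g,h_1,\ldots,h_k$ is given by a straight-line program (SLP), that is, a context-free grammar producing a single word. This word may be exponentially longer than the grammar.

In free groups the uncompressed problems are solved by Stallings' foldings \cite{St}. Myasnikov, Remeslennikov and Serbin \cite{MRS} carried foldings over to fully residually free groups. Nikolaev and Serbin \cite{NS} then proved that both problems are decidable in finitely generated $\Z^n$-free groups, and that a single algorithm serves all groups given by an effective HNN-chain. Their theorems, which give no time bound, are our starting point. Other decidability results come from foldings of graphs of groups \cite{KWM,BM} and from relative quasiconvexity \cite{BW,KMW}. For orientable surface groups, uncompressed membership takes quadratic time \cite{Sch}.

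The compressed \emph{word} problem is solvable in polynomial time in fully residually free groups, by Macdonald \cite{Mac}, and in groups hyperbolic relative to free abelian subgroups, by Holt and Rees \cite{HR}. For subgroups of free groups, Gurevich and Schupp \cite{GS} and Lohrey \cite{Lo2} treated words with binary exponents. The closest result to ours is Linton's \cite{Li}: fully compressed membership in a free group takes polynomial time when the number $k$ is fixed.

\subsection{$\Z^n$-free groups and abelian hierarchies}

We prove that in every finitely generated $\Z^n$-free group both fully compressed problems are solvable in polynomial time, with $k$ unbounded (Theorem \ref{th:fixed}). For fixed $n$ the group may be a part of the input (Theorem \ref{th:chain}). The degree of the polynomial depends on $n$; we have not been able to remove this dependence.

The proof uses only a hierarchy of splittings over abelian subgroups, so it covers $\R^n$-free groups as well. There are two difficulties. First, a sequence of foldings may be exponentially long. We fold in rounds, shortest paths first, and bound the number of rounds by a potential that records the density of the graph at every scale. Second, intersecting lattices in abelian subgroups multiplies the number of digits, and this happens repeatedly. We show, using projections to abelian cosets, that these large numbers do not accumulate.

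Our closure operation is a form of the folding moves of \cite{KWM}, and our insertion of an arc is analogous to the transition folds of \cite{Li}. Absorbing short cycles into vertex groups is familiar from Weidmann's work on acylindrical actions \cite{We}. The projections are a combinatorial version of bounded coset penetration in relatively hyperbolic groups.

\section{Preliminaries}

\subsection{Compressed words and lattices}

We assume that the rules of an SLP have the form $X\to YZ$ or $X\to x$. Lengths, longest common prefixes and least periods of words given by SLPs are computable in polynomial time. So is an SLP for a word obtained from given ones by a sequence of concatenations, inversions, powers with binary exponents and passages to subwords. See \cite{Lo1,Lif,Ha}.

In a free abelian group with a basis, $\|a\|$ is the sum of the absolute values of the coordinates. Hermite normal forms, and the solution sets of linear systems over $\Z$, are computable in polynomial time \cite{KB}. In a given coset of a subgroup of $\Z^r$ one can find in polynomial time an element whose norm is at most $2^r$ times the least possible \cite{Ba}.

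\subsection{Reading a compressed word}

Let $S$ be a graph labeled by an alphabet with formal inverses, in which edges with a common origin have distinct labels. Let $B$ be a finite set of vertices such that all other vertices have valence at most two. Let $D$ be the sum of the valences of the vertices of $B$. A \emph{strand} is a maximal reduced path that starts in $B$ and has no interior vertex in $B$. There are at most $D$ strands.

\begin{lem}\label{le:count}
Let $W$ be a non-empty reduced word with least period $p$ and $|W|\leqslant3p$. Then at most $6D$ paths labeled by $W$ meet $B$.
\end{lem}

\begin{proof}
By the Critical Factorization Theorem \cite[Chapter 8]{Lot}, $W=W'W''$ with $W''$ non-empty and with the following property. If a non-empty word $z$ is comparable with $W'$ in the suffix order and with $W''$ in the prefix order, then $|z|\geqslant p$.

A path labeled by $W$ is determined by the edge at which $W''$ begins. If the path meets $B$, this edge or its inverse is among the first $3p$ edges of a strand. Suppose that two such edges point the same way along one strand. The label $z$ between their origins satisfies both comparability conditions, so they are at least $p$ apart. Thus each strand and direction accounts for at most three paths.
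\end{proof}

The next lemma is essentially due to Je\.z \cite{Je} and Linton \cite{Li}. We derive the form we need from Lemma \ref{le:count}.

\begin{lem}\label{le:read}
Let $S$ be finite and given by $B$ and by SLPs for the strands. Given $x,y\in B$ and an SLP for a reduced word $w$, one can compute in polynomial time
\begin{enumerate}
\item[(a)] the longest prefix of $w$ readable from $x$, and its endpoint;
\item[(b)] if $w$ is cyclically reduced and not a proper power, the least $n>0$ such that $w^n$ labels a path from $x$ to $y$, or that there is none.
\end{enumerate}
\end{lem}

\begin{proof}
Let the SLP have $s$ rules, and let $X$ be a non-terminal with least period $p$. If $|X|<3p$, put $W_X=X$. Otherwise let $W_X$ be the prefix of $X$ whose length lies in $[2p,3p)$ and is congruent to $|X|$ modulo $p$. By the Fine--Wilf theorem, $W_X$ has least period $p$.

To read $X$ from a vertex, we go through the occurrences of $W_X$ at positions $0,p,\ldots,|X|-|W_X|$. A run of consecutive occurrences that avoids $B$ stays in one strand and is handled by one common prefix computation. For an occurrence that reaches $B$, we look up its starting vertex in a table. If it is absent, we compute and store the vertex reached after $W_X$ and, when $W_X\neq X$, the vertex reached after $p$ letters. This takes $O(s)$ readings of non-terminals shorter than $X$; a single letter is read directly. If a starting vertex repeats during one reading, we are going around a cycle, and we skip all further full turns. Any failure to read stops the whole computation.

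By Lemma \ref{le:count}, the table has at most $6D$ entries for each $X$, and each reading makes $O(D)$ look-ups. So readability is decided in polynomial time, and binary search gives (a).

For (b), test $n=1$ directly. Then go through the occurrences of $w^2$ in $www\cdots$ in the same way, until the reading fails or a starting vertex repeats. The least period of $w^2$ is $|w|$, so this takes $O(D)$ steps. Each arrival at $y$ ends an occurrence that meets $B$, so the first one is seen.
\end{proof}

\subsection{Abelian hierarchies}

A family of subgroups $(P_i)$ of a group is \emph{malnormal} if $P_i\cap gP_jg^{-1}\neq1$ implies $i=j$ and $g\in P_i$. Trivial members are allowed.

\begin{defn}
A \emph{hierarchy of height $0$} describes the trivial group. A \emph{hierarchy of height at most $d$} is a finite connected bipartite graph of groups with the following data.
\begin{enumerate}
\item Each \emph{$R$-vertex} $v$ carries a group $R_v$ with a hierarchy of height at most $d-1$. One $R$-vertex is the base vertex.
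\item Each \emph{$A$-vertex} $\alpha$ carries a group $A_\alpha=\Z^{r_\alpha}$, $r_\alpha\geqslant0$.
\item An edge $i$ from $v$ to $\alpha$ carries a free abelian subgroup $P_i\leqslant R_v$, with a basis given by SLPs, and an embedding $\phi_i:P_i\to A_\alpha$, given by a matrix.
\item The groups $P_i$ at each $R$-vertex form a malnormal family in $R_v$.
\end{enumerate}
It describes its fundamental group $G$, with the usual generators relative to a maximal tree. We write $\sigma$ for the length of the description, and $|g|$ for word length.
\end{defn}

Such a group is torsion-free. Finitely generated free and free abelian groups have height $1$. Recall that a group is \emph{CSA} if its maximal abelian subgroups are malnormal.

\begin{lem}\label{le:csa}
Let $G$ be a torsion-free CSA group whose abelian subgroups are finitely generated. Suppose that $G$ splits as a finite graph of groups with abelian edge groups, and that the vertex groups have hierarchies of height at most $d$. Then $G$ has a hierarchy of height at most $d+1$.
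\end{lem}

\begin{proof}
We use the tree of cylinders of Guirardel and Levitt \cite{GL}. Call two edges of the Bass--Serre tree equivalent if they are equal or have non-trivial commuting stabilizers. The classes are subtrees, because commuting elliptic elements have a common fixed point. The stabilizer of a class is trivial or maximal abelian. Join each class to each vertex that it contains. This gives a bipartite tree with finitely many orbits of edges. Two edges at an old vertex lead to different classes, so their stabilizers intersect trivially. This is condition (4).
\end{proof}

\subsection{Normal forms}

Fix a hierarchy of height at most $d$, where $d\geqslant1$. To each $R$-vertex $v$ attach a new $A$-vertex with trivial group, by an edge also called $v$. Let $o$ be the one attached to the base vertex.

Let $\G$ be the groupoid whose objects are the vertices of the hierarchy. It is generated by the vertex groups and by letters $t_i$, going from the $R$-end of $i$ to its $A$-end, subject to $pt_i=t_i\phi_i(p)$ for $p\in P_i$. We identify $G$ with the group of loops at $o$.

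The vertices of the Bass--Serre tree $T$ are the cosets $zR_v$ and $zA_\alpha$, where $z$ starts at $o$. We call the elements of such a coset its \emph{frames}. A \emph{$2$-path} is an oriented geodesic of length two between $A$-vertices. By (4), a $2$-path has trivial stabilizer. Hence so does every geodesic of length three.

A \emph{bridge} is a morphism $t_i^{-1}rt_j$ with $r\in R_v$, where $r\notin P_i$ if $i=j$. Bridges $b,b'$ are \emph{similar} if $b'=aba'$ with $a,a'$ in groups of $A$-vertices, and then $a,a'$ are unique. Equivalently, they have the same $i,j$ and the same double coset $P_irP_j$. No bridge is similar to its inverse, since an element reversing a $2$-path would have order two.

Choose one bridge in each class, compatibly with inversion. Our \emph{letters} are the chosen bridges and the non-zero elements of the groups $A_\alpha$, which we call \emph{twists}. Each $2$-path joins the vertices of $z$ and $zb$ for a unique chosen bridge $b$ and a unique frame $z$, its \emph{initial frame}. Consequently, each morphism between $A$-vertices has a unique \emph{normal form}
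$$a_0b_1a_1\cdots b_la_l$$
whose path in $T$ does not backtrack. Zero twists are omitted. The \emph{length} of the normal form is $l$. The \emph{weight} of a twist is its norm, and the weight of $t_i^{-1}rt_j$ is $|r|$. The elements $r$ are always stored as SLPs.

\section{$\G$-graphs}

\subsection{Labeled graphs}

A \emph{$\G$-graph} is a graph mapped to $\G$ in which each edge is labeled by an element of some $R_v$ (an \emph{$R$-edge}), an element of some $A_\alpha$ (an \emph{$A$-edge}), or a letter $t_i$ (a \emph{$t_i$-edge}). A bridge is spelled by three edges and a twist by one. An edge $e$ has origin $o(e)$ and terminus $t(e)$.

Let $E$ be a connected $\G$-graph, and assign a frame to one of its vertices. The loops at this vertex define a subgroup $K_E\leqslant G$, and the paths from it sweep out a $K_E$-invariant subtree $T_E\subseteq T$. Two vertices are \emph{equivalent} if they are joined by a path whose label lies in a vertex group, that is, if they have the same image in $T_E/K_E$.

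For $t_i$-edges $e,e'$ put
\begin{align*}
U(e,e')&=\{p\in P_i\mid p\text{ labels a path of $R$-edges from $o(e)$ to $o(e')$}\},\\
V(e,e')&=\{p\in P_i\mid \phi_i(p)\text{ labels a path of $A$-edges from $t(e)$ to $t(e')$}\}.
\end{align*}
Each of these sets is empty or a coset of a subgroup. The graph is \emph{closed} if $U(e,e')=V(e,e')$ for all $i,e,e'$. In a closed graph any backtracking can be removed from a path, at the same time removing two $t$-edges. Hence:
\begin{itemize}
\item[$(*)$] every path in a closed graph has the same ends and label as a path whose image in $T$ does not backtrack.
\end{itemize}

A \emph{closure} of $E$ is a closed graph obtained by adding edges from $o(e)$ to $o(e')$ with labels in $P_i$, and from $t(e)$ to $t(e')$ with labels in $\phi_i(P_i)$, where $e,e'$ are $t_i$-edges. Each new edge must have the same ends and label as some path of $E$. We never add loops with trivial label. Closures exist, and they have the same sets of path labels as $E$.

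\subsection{Configurations}

\begin{defn}
A \emph{configuration} is a $\G$-graph $Y$ made of finitely many disjoint \emph{nodes} and finitely many \emph{arcs}. A node is either \emph{marked}, in which case it is any finite connected $\G$-graph, or \emph{plain}, in which case it is a single $A$-vertex. An arc is a path that spells a normal form, joins $A$-vertices of nodes, and is otherwise disjoint from the rest. The empty form is spelled by an $A$-edge labeled $0$.
\end{defn}

Nodes are stored explicitly and arcs as SLPs. Let $\Delta(Y)$ be the graph whose vertices are the nodes and whose edges are the arcs, with their lengths, together with one loop of length zero at each marked node. Each $A$-vertex of $Y$ defines a point of $\Delta(Y)$.

\begin{defn}
A configuration $Y$ is \emph{folded} if any two equivalent $A$-vertices are at distance zero in $\Delta(Y)$.
\end{defn}

The \emph{middle} of an arc of length at least five runs from the start of its third bridge to the end of its third bridge from the other end. Let $Y^+$ be $Y$ with the interiors of all middles removed.

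\begin{lem}\label{le:local}
Let $Y$ be folded.
\begin{enumerate}
\item[(a)] The union of $Y$ with a closure of $Y^+$ is closed.
\item[(b)] Let two arcs of length at least two end at plain nodes of valence one. Suppose that the first arc followed by the inverse of the second has a label that does not backtrack. Then identifying these two nodes gives a folded configuration.
\end{enumerate}
\end{lem}

\begin{proof}
Suppose that a graph is obtained from a connected graph $E$ by attaching, at one end, a path that spells a normal form of length two. Suppose also that the $A$-vertex after the first bridge is not equivalent to any vertex of $E$. Then the last three edges of the corresponding path in $T$ lead away from $T_E$. An element of $K_E$ that fixes the tip fixes these three edges, so it is trivial. Moreover, the tip is equivalent only to vertices joined to it by the final twist. Thus a closure adds no edges there.

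Since $Y$ is folded, this applies in $Y^+$ to both ends of each middle. When the middles are put back, the new sets $U$ and $V$ are $\{1\}$ for equal edges and empty for distinct edges, because normal forms do not backtrack. This proves (a).

In (b), the same observation applies in $Y$ to the two tips. So a closure of $Y$ remains closed after they are identified. By $(*)$, equivalent $A$-vertices of a closed graph are joined by $A$-edges. Therefore the only new equivalences are those at the identified node.
\end{proof}

By (a) and $(*)$, each $2$-path of $T_Y$ either is read in the closure of $Y^+$ or is a lift of a bridge of a middle. In the first case we say that it lies \emph{over $Y^+$}. Lifts of interior vertices of middles have trivial stabilizer in $K_Y$ and valence two in $T_Y$.

\subsection{A potential}

Let $\Delta$ be a finite graph with non-negative edge lengths. For a subgraph $Z$ of total length $\ell(Z)$, put
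$$\rho(Z)=b_1(Z)-\chi(Z)=2b_1(Z)-b_0(Z).$$
For $L>0$ put
$$F_L(\Delta)=\max_{Z\subseteq\Delta}\bigl(L\rho(Z)-\ell(Z)\bigr).$$
Then $0\leqslant F_L(\Delta)\leqslant2Lb_1(\Delta)$. The maximum is attained on a subgraph with no vertices of valence less than two. So $F_L$ is unchanged by subdividing edges and removing leaves. It does not decrease when edges are shortened.

\begin{lem}\label{le:potential}
\begin{enumerate}
\item[(a)] If a homotopy equivalence of graphs maps a subgraph $Z$ onto a subgraph $Z'$, then $\rho(Z')\geqslant\rho(Z)$.
\item[(b)] Let $W\subseteq\Delta$ have no vertices of valence less than two, and let $\ell(W)<L$. Then every subgraph $Z$ attaining $F_L(\Delta)$ contains $W$.
\end{enumerate}
\end{lem}

\begin{proof}
In (a), $H_1(Z)$ injects into $H_1(Z')$, and $b_0(Z')\leqslant b_0(Z)$.

In (b), suppose that $W\not\subseteq Z$ and pass to $Z\cup W$. Each new vertex meets at least two ends of new edges. So there are at least as many new edges as new vertices, and if the numbers are equal, the new edges contain a cycle. In both cases $\rho$ grows by at least one, while the length grows by less than $L$. This contradicts the choice of $Z$.
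\end{proof}

\section{Folding in polynomial time}

From now on $q$ denotes a polynomial that depends only on $d$ and may change from line to line. The degree of any polynomial bound may depend on $d$.

We need two auxiliary statements to run the induction. Let $Q_1,\ldots,Q_s$ be a malnormal family of free abelian subgroups of $G$, with bases given by SLPs. When such a family is present, we include its description in $\sigma$. The \emph{poles} of the family are the elements of $G$ and the cosets $gQ_j$. Poles of different kinds or with different indices $j$ are regarded as distinct. For $z,z'\in gQ_j$ put $\delta(z,z')=\|z^{-1}z'\|$.

\begin{thm}\label{th:main}
For each $d\geqslant0$, the following hold for groups $G$ given by hierarchies of height at most $d$.
\begin{itemize}
\item[${\bf M}(d)$] There is a polynomial time algorithm which, given the hierarchy and SLPs for $g,g',h_1,\ldots,h_k$ and for pairwise commuting $u_1,\ldots,u_r$, computes
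$$\{(n_1,\ldots,n_r)\in\Z^r\mid g\,u_1^{n_1}\cdots u_r^{n_r}\,g'\in\langle h_1,\ldots,h_k\rangle\}.$$
This set is empty or a coset of a subgroup. In the latter case it is returned as a vector and a basis.

\item[${\bf J}(d)$] If two elements with SLPs of size at most $N$ are conjugate, then some conjugator has an SLP of size at most $q(N+\sigma)$.

\item[${\bf P}(d)$] For each family as above, there are maps $\pi_\omega$, one for each coset pole $\omega$, from the poles other than $\omega$ to the set $\omega$. They satisfy $\pi_{g\omega}(g\beta)=g\pi_\omega(\beta)$ and:
\begin{enumerate}
\item[(P1)] $\pi_\omega(g)=g$ for $g\in\omega$;
\item[(P2)] $\delta(\pi_\omega(g),\pi_\omega(\beta))\leqslant2^{q(\sigma)}$ if $\beta=gx^{\pm1}$ for a generator $x$, or if $\beta=gQ_j\neq\omega$;
\item[(P3)] if $K$ is generated by $k$ elements and $\beta_1,\ldots,\beta_k$ are poles, then $\pi_\omega$ maps $(K\beta_1\cup\cdots\cup K\beta_k)\setminus\{\omega\}$ into at most $q(k+\sigma)$ orbits of the stabilizer of $\omega$ in $K$.
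\end{enumerate}
\end{itemize}
\end{thm}

The case $d=0$ is trivial. For the rest of this section assume all three statements for $d-1$. Apply ${\bf P}(d-1)$ to the edge groups at each $R$-vertex, and let $C=2^{q(\sigma)}$ be the bound in (P2). For a bridge $t_i^{-1}rt_j$ and a coset pole $\omega\neq P_i,rP_j$, the triangle inequality gives
\begin{equation}\label{eq:proj}
\begin{gathered}
\|\pi_{P_i}(rP_j)\|\leqslant C(|r|+1),\\
\delta(\pi_\omega(P_i),\pi_\omega(rP_j))\leqslant C(|r|+2).
\end{gathered}
\end{equation}

\subsection{Computing normal forms}

In each similarity class we choose the first bridge that the computation meets.

\begin{lem}\label{le:product}
The normal form of a product of two compressed normal forms is computable in polynomial time. Its length is at most the sum of their lengths. The computation adds at most three letters and their inverses, and multiplies the largest weight in use by at most $2^{q(\sigma)}$.
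\end{lem}

\begin{proof}
Cancel inverse letters at the junction, using a longest common prefix, and add two twists if they meet. The only place that can still backtrack is the junction $bab'$, where $a$ may be zero. If it backtracks, then
$$bab'=t_i^{-1}rt_j\,\phi_j(p)\,t_j^{-1}r't_l=t_i^{-1}(rpr')t_l.$$
This is a bridge. Otherwise $b'$ would be similar to $b^{-1}$, forcing $b'=b^{-1}$ and $a=0$, and these letters would have been cancelled. It has the same first and last edges in $T$ as $bab'$, so no backtracking remains.

Compare $r_1=rpr'$ with the label $r_0$ of each chosen bridge having the same $i,l$. By ${\bf M}(d-1)$ we can solve $r_1=p_1r_0p_2$ with $p_1\in P_i$, $p_2\in P_l$. If there is a solution, then $\pi_{P_i}(r_1P_l)=p_1\pi_{P_i}(r_0P_l)$. So (\ref{eq:proj}) gives $\|p_1\|\leqslant C(|r_0|+|r_1|+2)$, and likewise for $p_2$. Absorb $p_1,p_2$ into the neighboring twists. If no comparison succeeds, we have a new chosen bridge.
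\end{proof}

Each multiplication adds only polynomially many digits to the weights and polynomially many rules to the SLPs. Hence the normal form of an element given by an SLP is computable in polynomial time. A morphism that starts or ends at an $R$-vertex $v$ is handled by composing it with $t_v^{-1}$ or $t_v$.

\begin{lem}\label{le:locate}
Given commuting $u_1,\ldots,u_r$, one can compute in polynomial time a morphism $z$ and one of the following:
\begin{enumerate}
\item[(a)] expressions for all $z^{-1}u_jz$ as elements of one vertex group;
\item[(b)] a word $w$ and integers $e_j$ with $z^{-1}u_jz=w^{e_j}$, where $w$ starts with a bridge, is not a proper power, and $zw^n$ is a normal form for all $n\geqslant0$.
\end{enumerate}
\end{lem}

\begin{proof}
An element $u$ is hyperbolic exactly when the normal form of $u^2$ is longer than that of $u$. If all $u_j$ are elliptic, they have a common fixed vertex. The nearest one to $o$ is the farthest of the midpoints of the segments $[o,u_jo]$, and a frame $z$ of it is read off the corresponding normal form.

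Suppose that some $u=u_j$ is hyperbolic. The lengths of $u$ and $u^2$ show where $[o,u^2o]$ runs along the axis. Let $z$ be a prefix of the normal form of $u^2$ that stops just before a bridge on the axis. Then $z^{-1}uz$ has a normal form that starts with a bridge and whose powers are normal forms. Let $w$ be its primitive root as a word. Each $u_l$ translates the axis and preserves initial frames, so it shifts the word $\cdots www\cdots$ to itself. Thus $z^{-1}u_lz$ is a power of $w$.
\end{proof}

\subsection{Computing closures}

\begin{lem}\label{le:closure}
Let $E$ be a $\G$-graph with at most $N$ vertices and edges. Suppose that the labels of $R$-edges have word length at most $\kappa$ and those of $A$-edges have norm at most $\kappa$, where $\kappa\geqslant2$. Then a closure with at most $q(N+\sigma)$ edges is computable in polynomial time. For equivalent $A$-vertices $y,y'$ one can compute a label $a$ of a path from $y$ to $y'$ with
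$$\|a\|\leqslant2^{q(N+\sigma)}\kappa.$$
\end{lem}

\begin{proof}
Repeat the following steps.
\begin{enumerate}
\item Compute all $V(e,e')$ in Hermite normal form. Draw $R$-edges from $o(e)$ to $o(e')$ that generate these cosets, replacing those drawn before.
\item Compute all $U(e,e')$ by ${\bf M}(d-1)$, applied to the subgroups generated by fundamental cycles. Stop if $U=V$ for all pairs.
\item Draw $A$-edges from $t(e)$ to $t(e')$ that generate $\phi_i(U(e,e'))$, replacing those drawn before.
\end{enumerate}
The sets $U,V$ only grow, and there are always at most $q(N+\sigma)$ edges.

We claim that in step (2) each $p\in U(e,e')$ is a product along a chain of $t_i$-edges from $e$ to $e'$, in which each factor either lies in the corresponding set $V$, or lies in the corresponding set $U$ and has norm at most $2^{q(N+\sigma)}\kappa$.

Take a path of $R$-edges labeled $p$. Let $g_0=1,g_1,\ldots,g_l=p$ be the labels of its initial segments, and let $K\leqslant R_v$ be the group of loops of $R$-edges at $o(e)$. The $g_j$ lie in at most $N$ orbits of $K$. Project them to $\omega=P_i$. By (P3), the projections lie in at most $n_0=q(N+\sigma)$ cosets of $K\cap P_i$.

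By (P2), an original edge moves the projection by at most $C\kappa$. A drawn edge joins two elements of one coset pole. If this pole is not $\omega$, the edge moves the projection by at most $2C$. If it is $\omega$, then by (P1) both ends project to themselves, and the edge contributes a factor in a set $V$. Cut the path at the edges of this last kind.

Each remaining piece gives a sequence in $P_i$ with steps at most $C\kappa$. Its first and last terms are labels of paths ending at the origins of $t_i$-edges $f$ and $f'$. If it has more than $n_0$ terms, two of the first $n_0+1$ differ by an element of $K\cap P_i=U(f,f)$ of norm at most $n_0C\kappa$. Split off this factor, delete the part between the two terms, and translate the rest back. At the end we are left with an element of $U(f,f')$ of norm at most $n_0C\kappa$. This proves the claim.

So step (3) has the same effect on the labels of paths of $A$-edges as adding some edges of norm at most $\kappa'=2^{q(N+\sigma)}\kappa$. By induction, at every stage these labels are those of a graph on the same vertices whose edges have norm at most $\kappa'$. Hence each non-empty set of labels between two vertices contains an element of norm at most $N\kappa'$, and each lattice of loops is generated by such elements.

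This bounds the sizes of the normal forms in step (1) by one polynomial for all iterations. Every iteration but the last merges two components of $A$-edges or enlarges a lattice. An enlargement raises the rank or at least halves the covolume, and the covolume lies between $1$ and $(N\kappa')^\sigma$. So the number of iterations is polynomial. Finally, Babai's algorithm finds $a$.
\end{proof}

If a $2$-path is given by a frame $z$ and a bridge $t_i^{-1}rt_j$, define its \emph{foot} to be the frame
$$z\,\phi_i(\pi_{P_i}(rP_j)).$$
By equivariance of $\pi$, the foot depends only on the $2$-path. Among $2$-paths with a given chosen bridge, the foot and the initial frame differ by a constant twist.

\begin{lem}\label{le:feet}
If $E$ is connected and has at most $N$ vertices and edges, then the feet of the $2$-paths of $T_E$ lie in at most $q(N+\sigma)$ orbits of $K_E$.
\end{lem}

\begin{proof}
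Pass to the closure from Lemma \ref{le:closure}. By $(*)$, a $2$-path is read along $e^{-1}\gamma e'$, where $e$ is a $t_i$-edge, $e'$ is a $t_j$-edge, and $\gamma$ is a path of $R$-edges. Fix $e,e'$. The labels $r$ of such paths $\gamma$ form one coset of the group $K$ of loops of $R$-edges at $o(e)$. This group has at most $q(N+\sigma)$ generators. By (P3), $\pi_{P_i}(rP_j)$ lies in at most $q(N+\sigma)$ cosets of $K\cap P_i=V(e,e)$. The orbit of the foot depends only on that coset.
\end{proof}

\subsection{Inserting an arc}\label{sub:insert}

Let $Y$ be a connected folded configuration, and let $Y^+$ have at most $N$ vertices and edges. A \emph{point} is a $K_Y$-orbit of frames of $A$-vertices of $T_Y$. We write it as $(y,a)$, where $y$ is an $A$-vertex of $Y$ and $a$ lies in its group. Here $(y,a)=(y',a')$ when $a-a'$ labels a path from $y$ to $y'$.

Let $\Sigma$ be a finite set of letters closed under inversion. We define a labeled graph $S$ on a set of points. Let $B$ consist of
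\begin{itemize}
\item the points $(y,0)$ with $y$ an $A$-vertex of $Y^+$, and
\item the points $z$ and $zb$, whenever $b\in\Sigma$ is a bridge and the $2$-path from $z$ to $zb$ lies over $Y^+$.
\end{itemize}
The edges of $S$ are these bridges, all twists in $\Sigma$ that join points of $B$, and the letters along the middles, which become strands.

Every edge labeled $x$ goes from a point $z$ to $zx$, so edges with a common origin have distinct labels. By Lemma \ref{le:local} and the uniqueness of initial frames, $S$ has the following property. Let $w$ be a normal form over $\Sigma$ that ends in a bridge, and let $z\in B$. Then $w$ is readable from $z$ in $S$ if and only if its geodesic lies in $T_Y$. By Lemma \ref{le:feet},
\begin{equation}\label{eq:B}
|B|\leqslant q(N+\sigma)(|\Sigma|+1).
\end{equation}

The part of $S$ needed to read normal forms from the points $(y,0)$ is found by a search starting at these points. For each point $z$ already found, each twist $a\in\Sigma\cup\{0\}$ and each bridge $b\in\Sigma$, attach a path leading to $zab$ to the graph $Y^+$. Use Lemma \ref{le:closure} to test whether its tip is equivalent to an old vertex. If so, record $za$ and $zab$, with the short coordinates provided by that lemma. Equality of points is tested in the closure of $Y^+$. By (\ref{eq:B}) the search takes polynomial time. It multiplies the largest weight by at most $2^{q(N+\sigma+|\Sigma|)}$.

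Now consider an arc labeled $w$ from a node vertex $y$ of $Y$ to a new plain node. Let $\Sigma$ consist of the letters of $w$ and their inverses. By Lemma \ref{le:read}, find the longest prefix $w'$ that is empty or ends in a bridge and is readable from $(y,0)$. Let $(y',a)$ be its endpoint and write $w=w'w''$. Replace the arc by one labeled $aw''$ that starts at $y'$. If $y'$ is interior to an arc, subdivide that arc by a plain node. We call this \emph{insertion}, and say that the $x$ bridges of $w'$ are \emph{absorbed}.

Insertion preserves the labels of paths between the surviving vertices. The result is folded, since the new $A$-vertices after the first bridge of $w''$ lie outside $T_Y$, at increasing distances from it. Moreover, if $Y$ has $n$ arcs, then
\begin{equation}\label{eq:dist}
\operatorname{dist}_{\Delta(Y)}(y,y')\leqslant x+4n.
\end{equation}
Indeed, $w'$ is read along at most $x$ bridges of middles together with paths in the closure of $Y^+$, and the parts of arcs in $Y^+$ have total length at most $4n$.

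\subsection{The folding procedure}

\begin{prop}\label{pr:fold}
Let a connected configuration have at least one marked node. Let $N$ bound the number of its nodes, of its arcs, and of the edges in its nodes. One can compute in polynomial time a connected folded configuration $Y$ such that
\begin{enumerate}
\item[(a)] its marked nodes contain the original marked nodes, and the sets of labels of paths between their vertices are unchanged;
\item[(b)] $Y^+$ has at most $q(N)$ vertices and edges, however long the arcs are.
\end{enumerate}
\end{prop}

\begin{proof}
Let $b$ be the first Betti number of the graph of nodes and arcs, and let $c$ be $2b$ plus the number of marked nodes. Put
$$m=3c_0,\qquad\lambda=2^{10}m^3,$$
where $c_0$ is the initial value of $c$. Call an arc \emph{short} if its length is less than $\lambda$. We use three operations.

\smallskip
{\bf Tidying.} Remove plain nodes of valence one with their arcs. Suppress plain nodes of valence two, multiplying the labels by Lemma \ref{le:product}. This does not change $c$ or decrease any $F_L$. Afterwards all plain nodes have valence at least three, so there are at most $3c\leqslant m$ arcs. We tidy at the start and after each of the other operations, except the last round.

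\smallskip
{\bf Marking.} Suppose that the short arcs contain a cycle, or a path between two distinct marked nodes. Turn a simple such cycle or path, with the nodes on it, into one marked node. This decreases $c$. So marking happens at most $c_0$ times, and it adds $O(m^5)$ edges to the nodes in total.

\smallskip
{\bf A round.} This is performed when marking is impossible. Let $\Delta$ be the current weighted graph. Order the arcs $e_1,e_2,\ldots$ by increasing length. Take the subgraph formed by the loops at marked nodes and $e_1,\ldots,e_j$, and let $Z_j$ be its largest subgraph with no vertices of valence less than two. The last $Z_j$ is $\Delta$.

We rebuild the configuration in this order, keeping the rebuilt part $Y$ folded. Initially $Y$ is the disjoint union of the marked nodes. Suppose that $Z_{j-1}$ has been rebuilt and $Z_j\neq Z_{j-1}$. Then $e_j$ lies in $Z_j$. It is not short, because marking is impossible. The graph $Z_j-e_j$ is obtained from $Z_{j-1}$ by successively adding isolated plain nodes and arcs leading to new plain nodes. Add these nodes and insert these arcs.

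Let $l$ be the length of $e_j$, and put $h=\lfloor l/2\rfloor$. Cut $e_j$ into two halves of length at least $h$, with separate tips, and insert one after the other. Let $x_1$ and $x_2$ bridges be absorbed. Then identify the tips again.

Suppose that $x_1+x_2\leqslant h-2$. The second insertion can run along at most $x_2$ bridges of what remains of the first half. So both tips end arcs of length at least two. By Lemma \ref{le:local}(b), $Y$ is still folded, and we go on to the next $j$.

Otherwise $x_1+x_2\geqslant l/4$, and we say that the round is \emph{interrupted}. The new configuration is $Y$ together with the arcs not yet treated. If a round is never interrupted, its result is folded and we stop. A round makes at most $2m$ insertions, so $Y$ always has at most $4m$ arcs. This proves (a) and (b), provided that the procedure stops.

\smallskip
{\bf The number of rounds.} No operation increases the total length of the arcs. Let $\ell_0$ be its initial value, and put
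$$\Phi=\sum_LF_L(\Delta)/L,$$
where $L$ runs over the powers of two with $\lambda\leqslant L\leqslant2\ell_0$. Since $b_1(\Delta)\leqslant c_0$, each term lies in $[0,m]$.

An insertion slides one end of an arc from $y$ to $y'$. Performing this slide along a shortest path of $\Delta(Y)$ defines a homotopy equivalence of the whole weighted graph. By (\ref{eq:dist}), the image of any subgraph is longer than that subgraph by at most $16m$. So Lemma \ref{le:potential}(a) shows that a round decreases each $F_L$ by at most $32m^2$.

Suppose that the round is interrupted at $e_j$, of length $l\geqslant\lambda$. Then $l\leqslant\ell(Z_j)\leqslant ml$. Let $L$ be the least power of two greater than $\ell(Z_j)$. It occurs in the sum, and $L\leqslant2ml$. By Lemma \ref{le:potential}(b), a subgraph $Z$ attaining $F_L(\Delta)$ contains $Z_j$. All slides of the round take place inside the image of $Z_j$. Hence each of them shortens the image of $Z$ by the number of absorbed bridges. Thus $F_L$ grows by at least $l/4$, and $\Phi$ grows by at least
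$$\frac{l/4}{2ml}-32m^2\cdot\frac2\lambda=\frac1{16m}.$$
So there are $O(m^2\log(\ell_0+2))$ rounds between consecutive markings.

\smallskip
{\bf The size of the data.} The bound on the number of insertions and multiplications does not depend on the weights. Each of these operations adds $O(1)$ letters, so the alphabet has polynomial size throughout. By Lemma \ref{le:product} and Section \ref{sub:insert}, each operation therefore adds to the logarithm of the largest weight at most a fixed polynomial in the input size. Thus all weights have polynomially many digits. All arcs and bridge labels are built from the input and such numbers by polynomially many concatenations, inversions and passages to subwords. So their SLPs have polynomial size as well.
\end{proof}

\subsection{Induction step for ${\bf M}(\cdot)$}

Apply Lemma \ref{le:locate} to $u_1,\ldots,u_r$. Form a configuration with a marked vertex of type $o$, loops at it labeled $h_1,\ldots,h_k$, and two arcs labeled $gz$ and $g'^{-1}z$ that lead to marked vertices $x$ and $y$. If $z$ ends at an $R$-vertex $v$, extend each of these arcs by $t_v$ and let it end in a marked node consisting of a $t_v$-edge, with origin $x$ or $y$ respectively. Then $gug'\in\langle h_1,\ldots,h_k\rangle$ if and only if $z^{-1}uz$ labels a path from $x$ to $y$. Fold this configuration by Proposition \ref{pr:fold}.

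In case (a) of Lemma \ref{le:locate}, $z^{-1}uz$ lies in a vertex group. By Lemma \ref{le:local}(a) and $(*)$, we need only consider paths without $t$-edges in the closure of $Y^+$. Their labels form an explicit coset of a finitely generated subgroup of the vertex group, or the empty set. We finish by ${\bf M}(d-1)$ or by linear algebra.

In case (b), construct the graph $S$ of Section \ref{sub:insert} for the letters of $w$. For $n>0$, the element $w^n$ labels a path from $x$ to $y$ exactly when the word $w^n$ leads from $(x,0)$ to $(y,0)$ in $S$. Apply Lemma \ref{le:read}(b) to the pairs $(x,y)$, $(y,x)$ and $(x,x)$, and test whether $(x,0)=(y,0)$. This determines the set of all admissible $n\in\Z$, which is empty or a coset. Its preimage under $(n_j)\mapsto\sum e_jn_j$ is the answer. \hfill$\square$

\subsection{Induction step for ${\bf J}(\cdot)$ and ${\bf P}(\cdot)$}

Call a morphism \emph{small} if it has an SLP of size polynomial in the data.

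\begin{proof}[Proof of ${\bf J}(d)$]
First suppose that a small $u\in R_v$ equals $rpr^{-1}$ with $1\neq p\in P_i$. For $\omega=rP_i$ we have $\pi_\omega(u)=\pi_\omega(1)p$, so $\|p\|\leqslant C|u|$. Thus $p$ is small, and by ${\bf J}(d-1)$ we may choose $r$ small.

Now let two non-trivial small elements be conjugate, and apply Lemma \ref{le:locate} to each. If they are hyperbolic, their normal forms become cyclic permutations of each other, and a prefix conjugates one to the other. Otherwise they lie in vertex groups. The geodesic of a conjugator is then fixed by a non-trivial element, so it has no interior $R$-vertex. If the conjugator lies in some $R_v$, use ${\bf J}(d-1)$. If not, it has the form $rt_iat_j^{-1}r'$, possibly with one or both ends missing. We may omit $a$, since its group is abelian, and choose $r,r'$ small by the first paragraph.
\end{proof}

\begin{proof}[Proof of ${\bf P}(d)$]
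{\bf Locating the poles.} A non-trivial $Q_j$ contains the centralizer of each of its non-trivial elements. Apply Lemma \ref{le:locate} to its basis. There are three cases.
\begin{itemize}
\item $Q_j$ is hyperbolic. Then $Q_j=z\langle w\rangle z^{-1}$, with $z,w$ small and as in Lemma \ref{le:locate}(b).
\item $Q_j$ fixes an $A$-vertex. Then $Q_j=zA_\alpha z^{-1}$. We may take $z$ small, by Lemma \ref{le:locate} and the first paragraph of the preceding proof.
\item $Q_j$ has a small conjugator into some $R_v$ and fixes no $A$-vertex. Then its conjugate meets all conjugates in $R_v$ of the edge groups trivially.
\end{itemize}
In the third case, and also when $Q_j$ is trivial, attach a new $A$-vertex of valence one whose vertex and edge groups are this conjugate. We get a hierarchy for $G$ of the same height and of polynomial size. So the third case reduces to the second.

Now every pole has a \emph{location}. An element $g$ is located at $go$. In the second case $gQ_j$ is located at $gzA_\alpha$. We identify its elements with the frames of that vertex, which distorts $\delta$ by a factor of at most $2^{q(\sigma)}$. In the first case $gQ_j$ is located at the attracting end of $gzwz^{-1}g^{-1}$.

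The axes of two distinct hyperbolic poles overlap in at most the sum of their translation lengths plus three. Otherwise a commutator of their generators would fix three consecutive edges and be trivial, contradicting malnormality. In particular, distinct poles have distinct locations.

\smallskip
{\bf The projections.} If $\omega$ is located at a vertex, let $\pi_\omega(\beta)$ be the foot of the first $2$-path on the geodesic to the location of $\beta$.

If $\omega=gQ_j$ is hyperbolic, cut its axis into half-open intervals $I_n$ running from the vertex of $gzw^n$ to that of $gzw^{n+1}$. Put $\pi_\omega(\beta)=gzw^nz^{-1}$, where $I_n$ contains the point of the axis nearest to the location of $\beta$.

These maps are equivariant. Multiplying them on the right by a constant of $Q_j$ achieves (P1) and does not affect (P2) or (P3).

\smallskip
{\bf Proof of (P2).} We may take $g=1$. Let $\gamma$ be the geodesic from $o$ to the location of $\beta$. It spells a small normal form, or a word $zwww\cdots$ with $z,w$ small. So its letters have weight at most $2^{q(\sigma)}$, and the same bound holds for the lengths of these small words.

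If $\omega$ is hyperbolic, its axis overlaps $\gamma$ in at most $2^{q(\sigma)}$ edges, by the bound on overlaps of axes. This gives (P2).

Let $\omega$ be located at a vertex $y$. If $y$ lies on $\gamma$, the initial frames of the two $2$-paths leaving $y$ along $\gamma$ differ by zero or a twist letter of $\gamma$. By (\ref{eq:proj}), each is within $2^{q(\sigma)}$ of the corresponding foot. If $y$ is off $\gamma$ but adjacent to an $R$-vertex of $\gamma$, the second inequality in (\ref{eq:proj}) bounds the distance between the two feet. In all other cases the geodesics from $y$ to the ends of $\gamma$ begin with the same $2$-path, and the projections coincide.

\smallskip
{\bf Proof of (P3).} Start with $k$ loops generating $K$ at a marked vertex of type $o$. For each of $\omega,\beta_1,\ldots,\beta_k$ that is located at a vertex, add an arc leading to a marked node at that location. Fold by Proposition \ref{pr:fold}.

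Next consider in turn the rays from $o$ to the locations of the hyperbolic $\beta_j$ and, if $\omega$ is hyperbolic, to both ends of its axis. If a ray is not contained in $T_Y$, attach its part after its last $A$-vertex in $T_Y$ as an infinite arc. As for insertion, $Y$ stays folded. Let the middle of an infinite arc start at its third bridge. Then Lemma \ref{le:local}(a) and the definition of $S$ apply without change. The graph $Y^+$ still has size at most $q(k)$, and $T_Y$ contains the geodesics between the locations of all the poles in question.

If $\omega$ is located at a vertex, this vertex lifts a vertex of a node. So all $2$-paths of $T_Y$ that start there lie over $Y^+$. Lemma \ref{le:feet} gives (P3).

Let $\omega=gQ_j$ be hyperbolic, and form $S$ for the letters of $w$ and their inverses. There are at most $q(\sigma)$ of them. By (\ref{eq:B}), the sum of the valences in $B$ is at most $q(k+\sigma)$. The axis lies in $T_Y$, so $w^2$ is readable in $S$ from each point $Kgzw^n$.

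Suppose that $I_n$ contains the nearest point to the location of a pole in some $K\beta_i$. This point is either that location or a vertex of valence at least three in $T_Y$. In neither case is it a lift of an interior vertex of a middle. Hence the path labeled $w^2$ from $Kgzw^n$ meets $B$. By Lemma \ref{le:count} there are at most $q(k+\sigma)$ such paths. Two indices give the same path exactly when the corresponding elements of $\omega$ lie in one orbit of its stabilizer in $K$. This proves (P3) and completes the proof of Theorem \ref{th:main}.
\end{proof}

\section{Results and conclusions}

\subsection{Groups with hierarchies}

\begin{lem}\label{le:Rn}
Finitely generated $\R^n$-free groups have hierarchies. So do finitely generated $\Z^n$-free groups, and finitely presented $\Lambda$-free groups for any ordered abelian group $\Lambda$.
\end{lem}

\begin{proof}
We use the following facts from \cite{Gu}. A finitely generated $\R^n$-free group is torsion-free and CSA, and its abelian subgroups are finitely generated. If it is freely indecomposable and $n\geqslant2$, it splits as a finite graph of groups with cyclic edge groups and finitely generated $\R^{n-1}$-free vertex groups. If it is freely indecomposable and $n=1$, it is free abelian or a surface group, by Rips' theorem. The surface groups that occur split over $\Z$ with free vertex groups. Grushko's theorem, Lemma \ref{le:csa} and induction on $n$ give the first statement.

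A $\Z^n$-free group is $\R^n$-free, by extension of scalars. A finitely presented $\Lambda$-free group is $\R^n$-free for some $n$, by a theorem of Kharlampovich, Myasnikov and Serbin \cite{KMS}.
\end{proof}

A finitely generated group with a free regular length function in $\Z^n$ is the last term of a chain $G_1<\cdots<G_n$ of the following kind \cite{KMRS}. The group $G_1$ is free of finite rank. Each $G_{i+1}$ is a multiple HNN-extension of $G_i$ whose associated subgroups are centralizers in $G_i$, any two of them equal or non-conjugate. Following \cite{NS}, the group is \emph{given by an effective HNN-chain} if these presentations are supplied, with bases of the associated subgroups. We allow the bases to be given by SLPs.

\begin{lem}\label{le:chain}
For fixed $n$, an effective HNN-chain can be converted in polynomial time into a hierarchy of height at most $n$, with SLPs for the old generators.
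\end{lem}

\begin{proof}
Suppose that this has been done for $G_i$. All groups of the chain are CSA. So the distinct non-trivial associated subgroups form a malnormal family in $G_i$. By ${\bf M}(i)$ we can decide which of them coincide and write the associated isomorphisms as matrices.

Form a graph with these subgroups as vertices and the stable letters as edges. In each component choose a root $P$ and a maximal tree. Change the stable letters so that each other vertex is conjugated to $P$ by one stable letter, and each edge outside the tree gives a stable letter normalizing $P$. By the CSA property, letters of the latter kind commute with $P$ and with each other. Stable letters generate a free group, so there is at most one such letter.

The component thus gives an $A$-vertex with group $P$ or $P\times\Z$. It is joined to a single $R$-vertex, with group $G_i$, by one edge for each vertex of the component. A stable letter with trivial associated subgroups gives a trivial $A$-vertex with two edges. This is a hierarchy for $G_{i+1}$.
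\end{proof}

\subsection{Solutions to the compressed Membership and Power Problems}

\begin{thm}\label{th:fixed}
Let $G$ be a finitely generated $\Z^n$-free or $\R^n$-free group, or a finitely presented $\Lambda$-free group. There is a deterministic polynomial time algorithm which, given SLPs for $g,h_1,\ldots,h_k\in G$, computes the integer $l\geqslant0$ with
$$\{j\in\Z\mid g^j\in\langle h_1,\ldots,h_k\rangle\}=l\Z.$$
In particular, the fully compressed Uniform Membership Problem and Power Problem in $G$ are in P. If $G$ is non-abelian, the Uniform Membership Problem is P-complete, with or without compression.
\end{thm}

\begin{proof}
Fix a hierarchy by Lemma \ref{le:Rn}, and apply ${\bf M}(d)$ with $r=1$, $u_1=g$ and trivial outer factors. The element $g$ lies in the subgroup if and only if $l=1$. A non-zero power of $g$ lies in it if and only if $l\neq0$.

Two non-commuting elements of a $\Lambda$-free group generate a free group of rank two \cite{Ch}. The uncompressed Uniform Membership Problem in that group is P-hard, by Avenhaus and Madlener \cite{AM}.
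\end{proof}

\begin{thm}\label{th:chain}
For each $n$ there is a polynomial time algorithm which, given
\begin{enumerate}
\item a group $G$, by an effective HNN-chain of length at most $n$ or by a hierarchy of height at most $n$,
\item SLPs for $g,h_1,\ldots,h_k\in G$,
\end{enumerate}
decides whether $g\in\langle h_1,\ldots,h_k\rangle$, and finds the least positive power of $g$ in this subgroup or reports that there is none.
\end{thm}

\begin{proof}
Combine Lemma \ref{le:chain} with ${\bf M}(n)$.
\end{proof}

\subsection{Note on uniformity}

As in \cite{NS}, the chain or hierarchy in Theorem \ref{th:chain} is supplied with the input and is assumed to be valid. We make no claim about finding it from a presentation.

The algorithm for height $d$ makes polynomially many calls to the algorithm for height $d-1$, so our exponent grows with the height. We do not know whether Theorem \ref{th:chain} holds with one polynomial for all $n$.

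\begin{thebibliography}{KMRS}

\bibitem[AM]{AM} J. Avenhaus, K. Madlener, \emph{The Nielsen reduction and P-complete problems in free groups}, Theoret. Comput. Sci. 32 (1984).

\bibitem[Ba]{Ba} L. Babai, \emph{On Lov\'asz' lattice reduction and the nearest lattice point problem}, Combinatorica 6 (1986).

\bibitem[BW]{BW} H. Bigdely, D. Wise, \emph{Quasiconvexity and relatively hyperbolic groups that split}, arXiv:1211.1993.

\bibitem[BM]{BM} I. Bumagin, J. Macdonald, \emph{Effective coherence of groups discriminated by a locally quasi-convex hyperbolic group}, arXiv:1307.6783.

\bibitem[Ch]{Ch} I. Chiswell, \emph{Introduction to $\Lambda$-trees}, World Scientific, 2001.

\bibitem[Gu]{Gu} V. Guirardel, \emph{Limit groups and groups acting freely on $\R^n$-trees}, Geom. Topol. 8 (2004), 1427--1470.

\bibitem[GL]{GL} V. Guirardel, G. Levitt, \emph{Trees of cylinders and canonical splittings}, Geom. Topol. 15 (2011).

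\bibitem[GS]{GS} Y. Gurevich, P. Schupp, \emph{Membership problem for the modular group}, SIAM J. Comput. 37 (2007).

\bibitem[Ha]{Ha} C. Hagenah, \emph{Gleichungen mit regul\"aren Randbedingungen \"uber freien Gruppen}, PhD thesis, Stuttgart, 2000.

\bibitem[HR]{HR} D. Holt, S. Rees, \emph{The compressed word problem in relatively hyperbolic groups}, arXiv:2005.13917.

\bibitem[Je]{Je} A. Je\.z, \emph{The complexity of compressed membership problems for finite automata}, Theory Comput. Syst. 55 (2014).

\bibitem[KB]{KB} R. Kannan, A. Bachem, \emph{Polynomial algorithms for computing the Smith and Hermite normal forms of an integer matrix}, SIAM J. Comput. 8 (1979).

\bibitem[KWM]{KWM} I. Kapovich, R. Weidmann, A. Myasnikov, \emph{Foldings, graphs of groups and the membership problem}, Internat. J. Algebra Comput. 15 (2005).

\bibitem[KMRS]{KMRS} O. Kharlampovich, A. Myasnikov, V. Remeslennikov, D. Serbin, \emph{Groups with free regular length functions in $\Z^n$}, Trans. Amer. Math. Soc. 364 (2012).

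\bibitem[KMS]{KMS} O. Kharlampovich, A. Myasnikov, D. Serbin, \emph{Groups acting freely on $\Lambda$-trees}, arXiv:0911.0209; see also \emph{Actions, length functions, and non-Archimedean words}, Internat. J. Algebra Comput. 23 (2013).

\bibitem[KMW]{KMW} O. Kharlampovich, A. Miasnikov, P. Weil, \emph{Stallings graphs for quasi-convex subgroups}, J. Algebra 488 (2017).

\bibitem[Lif]{Lif} Y. Lifshits, \emph{Processing compressed texts: a tractability border}, Proc. CPM 2007.

\bibitem[Li]{Li} M. Linton, \emph{The fully compressed subgroup membership problem}, arXiv:2110.10055.

\bibitem[Lo1]{Lo1} M. Lohrey, \emph{Algorithmics on SLP-compressed strings: a survey}, Groups Complex. Cryptol. 4 (2012).

\bibitem[Lo2]{Lo2} M. Lohrey, \emph{Subgroup membership in $GL(2,\Z)$}, Proc. STACS 2021.

\bibitem[Lot]{Lot} M. Lothaire, \emph{Combinatorics on Words}, Addison-Wesley, 1983.

\bibitem[Mac]{Mac} J. Macdonald, \emph{Compressed words and automorphisms in fully residually free groups}, arXiv:0908.0569.

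\bibitem[MRS]{MRS} A. Myasnikov, V. Remeslennikov, D. Serbin, \emph{Fully residually free groups and graphs labeled by infinite words}, Internat. J. Algebra Comput. 16 (2006).

\bibitem[NS]{NS} A. Nikolaev, D. Serbin, \emph{Membership Problem in groups acting freely on $\Z^n$-trees}, arXiv:1107.0943.

\bibitem[Sch]{Sch} P. Schupp, \emph{Coxeter groups, 2-completion, perimeter reduction and subgroup separability}, Geom. Dedicata 96 (2003).

\bibitem[St]{St} J. Stallings, \emph{Topology of finite graphs}, Invent. Math. 71 (1983).

\bibitem[We]{We} R. Weidmann, \emph{The Nielsen method for groups acting on trees}, Proc. London Math. Soc. 85 (2002).

\end{thebibliography}

\end{document}
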